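\documentclass{elsarticle}
\usepackage{bm}
\usepackage{amsfonts,amsmath}

\newcommand{\mmm}{\mathbf m}
\newcommand{\NNN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rank}

\title{Exact and asymptotic counts of the states of a magnetic soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gyroscopic tensor of a magnetic soliton defines a volume in the space of collective coordinates, which has been proposed as the number of the soliton's quantum states. We derive the count from the lattice spin Hamiltonian. If the tensor is nondegenerate, the number of levels below any gap of the spin-wave spectrum is given exactly, for all sufficiently long spins, by a Riemann--Roch integral. The gyroscopic volume supplies its first term. If the tensor is degenerate, the volume vanishes but the states remain. We find their asymptotic number for a tensor of arbitrary and varying rank, and for soliton families with arbitrary analytic singularities.
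\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of quantum states available to a magnetic soliton. The slow motion of a soliton is described by collective coordinates $\xi^1,\ldots,\xi^N$ and is governed by the antisymmetric gyroscopic tensor $F_{ij}$ \cite{Thiele,Clarke}. Gonzalez and Tchernyshyov \cite{GT} proposed that the same tensor counts the states. In units with $\hbar=1$, their formula reads
\begin{equation}
\NNN \approx \int d\kappa,
\qquad
d\kappa = \frac{d\xi^1 \ldots d\xi^N}{(2\pi)^{N/2}} \sqrt{\det F}.
\label{eq:GT}
\end{equation}
They supported it by the example of a domain wall and by its invariance under changes of coordinates.

Eq.~(\ref{eq:GT}) leaves several questions open. It is a semiclassical estimate with an unknown error. It assumes that magnons are frozen out. It gives zero whenever $F$ is degenerate, and thus for every odd $N$. It also needs a smooth family of solitons whose remaining modes are all hard.

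We address these questions by counting eigenvalues of a general Hamiltonian for a fixed number of long spins. For a nondegenerate $F$ we obtain the count as an exact integer, with or without magnons, Eq.~(\ref{eq:exact}). For an $F$ of any rank we obtain its leading asymptotics, Eq.~(\ref{eq:any-rank}). The latter is a special case of Eq.~(\ref{eq:singular}), which holds for every analytic classical energy, however singular its set of minima. We state these results, illustrate them with solitons in 1 and 2 dimensions, and then prove them. Their closest relatives are Deleporte's bounds for spin systems \cite{Deleporte} and Charles's count of Landau levels \cite{Charles}, which we discuss in Sec.~\ref{sec:history}.

\section{Solitons on a lattice}

Consider $n$ spins of length $S$. We keep $n$ fixed and let $S$ grow. A classical configuration is a point $y=(\mmm_1,\ldots,\mmm_n)$ of a product $X$ of $n$ unit spheres, with volume element $dy$ and distance $d(y,y')$. The spin coherent states $|y\rangle$ satisfy
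\begin{equation}
\int_X |y\rangle\langle y| \, d\mu = 1,
\quad
d\mu = \left(\frac{2S+1}{4\pi}\right)^n dy,
\quad
|\langle y|y'\rangle| \le e^{-\delta^2/4},
\label{eq:coherent}
\end{equation}
where $\delta=\delta(y,y')=\sqrt S\, d(y,y')$. The last bound holds because a site with angular separation $d_a$ contributes the factor $\cos^{2S}(d_a/2)$.

We write the Hamiltonian in the diagonal representation \cite{Lieb},
\begin{equation}
\hat H = T(h) \equiv \int_X h(y) \, |y\rangle\langle y| \, d\mu,
\qquad
h = S u + v_S.
\label{eq:H}
\end{equation}
Here $u$ and $v_S$ are smooth real functions, $\min u=0$, and $v_S$ converges with all derivatives to a function $v$. The classical energy is $U=Su$. With this normalization, spin-wave frequencies do not depend on $S$. Perturbations as large as a magnon energy, such as weak lattice pinning, can be included in $v$.

Any Hamiltonian equal to $S$ times a fixed Hermitian polynomial in the operators $\hat{\mathbf S}_a/S$ has this form, up to a constant. Indeed, $\hat S_a^\alpha|y\rangle\langle y|$ equals $S m_a^\alpha|y\rangle\langle y|$ plus a derivative of $|y\rangle\langle y|$ along an $S$-independent complex vector field, and one can integrate by parts repeatedly. For example, $\hat{\mathbf S}_a=(S+1)T(\mmm_a)$.

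The solitons form the set of classical minima,
\begin{equation}
M=\{\xi\in X: u(\xi)=0\}.
\end{equation}
They may be enforced by boundary fields or favored by the interactions. To treat a metastable soliton, one first raises the energy away from it and counts the levels of the modified Hamiltonian. The gyroscopic tensor is the restriction to $M$ of the Berry curvature of the coherent states,
\begin{equation}
F = S\sum_a d\cos\theta_a\wedge d\phi_a,
\qquad
F|_M=\frac12\sum_{i,j}F_{ij}\,d\xi^i\wedge d\xi^j.
\end{equation}
Our goal is the number $\NNN(E)$ of eigenvalues of $\hat H$ that do not exceed a fixed energy $E$, counted with multiplicity.

\section{Spin waves}

A \emph{frame} at $y$ is a rotation $g\in SU(2)^n$ that takes the configuration with all spins up to $y$. Spherical angles measured in this frame define rescaled stereographic coordinates $x\in\mathbb R^{2n}$,
\begin{equation}
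w_a=\frac{x_a^1+ix_a^2}{\sqrt2}=\sqrt{2S}\,\tan\frac{\theta_a}{2}\,e^{i\phi_a}.
\label{eq:x}
\end{equation}
We denote the point with these coordinates by $y_g(x)$. Note that $\delta(y,y_g(x))\le|x|$, and that $F=-\sum_a dx_a^1\wedge dx_a^2$ at $x=0$.

A frame also defines the Holstein--Primakoff isometry $\iota_g$ from the spin Hilbert space into the Fock space of $n$ bosons $\hat c_a=(\hat x_a^1+i\hat x_a^2)/\sqrt2$. It sends the state with spin projections $S-l_a$ on the local axes to the state $|\mathbf l\rangle$ with occupation numbers $l_a$. We write the commutators of the $2n$ operators $\hat x$ as $[\hat x_i,\hat x_j]=i\Omega_{ij}$.

Let $K\ge0$ be the Hessian of $u$ at $\xi\in M$, in the orthonormal basis given by a frame. The spin-wave Hamiltonian of this soliton is
\begin{equation}
\hat H_\xi=\tfrac12\,\hat x\cdot K\hat x+\varepsilon,
\qquad
\varepsilon=v(\xi)+\tfrac14\tr K.
\end{equation}
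A linear canonical transformation brings it to the form \cite[Theorem 21.5.3]{Hormander}
\begin{equation}
\hat H_\xi=\varepsilon+\sum_{j=1}^r\frac{\omega_j}{2}(\hat q_j^2+\hat\pi_j^2)+\sum_{j=r+1}^{r+s}\frac{\hat\pi_j^2}{2},
\qquad \omega_j>0.
\label{eq:normal-form}
\end{equation}
There are $r$ magnon modes, $s$ free massive modes, and $n-r-s$ canonical pairs that cost no energy. All these data may depend on $\xi$. The magnon levels are
\begin{equation}
E_{\mathbf k}(\xi)=\varepsilon+\sum_{j=1}^r\omega_j\left(k_j+\tfrac12\right),
\qquad k_j=0,1,2,\ldots
\end{equation}
The lowest one, $E_0(\xi)$, is continuous on $M$ because $\pm i\omega_j$ are the nonzero eigenvalues of $\Omega K$.

\section{Counting states at any rank}
\label{sec:any-rank}

We call the family of solitons \emph{regular} if $M$ is a connected closed submanifold of dimension $N>0$ and the kernel of $K$ is its tangent space $T_\xi M$. In other words, all modes besides the collective coordinates are hard.

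For a regular family, Eq.~(\ref{eq:normal-form}) shows that $s$ is the number of null directions of $F_{ij}$. Motion with a velocity $\dot\xi$ in such a direction creates a gyroscopic force $f=F(\dot\xi,\cdot)$ on the hard modes only. Their response defines a positive $s\times s$ mass tensor of the kind introduced by D\"oring \cite{Doring},
\begin{equation}
I(\dot\xi,\dot\xi)=f\cdot(SK)^{-1}f,
\end{equation}
where the inverse is taken on the hard modes. At each point, choose coordinates whose last $s$ directions are the null ones, and let $F'$ be the remaining nondegenerate block of $F_{ij}$. Our first result is
\begin{equation}
\NNN(E)=\int_M\frac{d^N\xi\,\sqrt{\det F'\det I}}{(2\pi)^{N/2}}
\sum_{\mathbf k}\frac{(E-E_{\mathbf k})_+^{s/2}}{\Gamma(1+s/2)}+o(S^{N/2}).
\label{eq:any-rank}
\end{equation}
Here $t_+^\alpha$ is $t^\alpha$ for $t\ge0$ and zero otherwise. The integral is independent of the choice of coordinates and is proportional to $S^{N/2}$. The formula holds at every $E$ where the integral is continuous, which excludes at most countably many energies. The dimension $N$ may be odd, and $s$ may vary over $M$. If $s=0$ and $E$ lies above $E_0$ and below all excited magnon levels, we recover Eq.~(\ref{eq:GT}).

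Regularity can be dropped. We need only two properties of the classical Gibbs distribution as $t\to\infty$:
\begin{equation}
Z_0(t)\equiv\int_X e^{-tu}dy\sim c\,t^{-\lambda}(\ln t)^\ell,
\qquad
\frac{e^{-tu}dy}{Z_0(t)}\to d\nu \quad\text{weakly},
\label{eq:classical}
\end{equation}
with $c>0$, $\lambda,\ell\ge0$, and $\nu$ a probability measure on $M$. For a regular family they follow from Laplace's method. They also hold for every real-analytic $u$, and hence for every polynomial spin Hamiltonian. In that case $\int\varphi\,e^{-tu}dy$ has an asymptotic expansion in terms $t^{-\alpha}(\ln t)^j$, with exponents in a discrete set that does not depend on the smooth function $\varphi$ \cite[Chapter 7]{AGV}. The integral is bounded by $Z_0(t)\max|\varphi|$, so its ratio to $Z_0(t)$ has a limit.

Under condition (\ref{eq:classical}) alone,
\begin{equation}
\lim_{S\to\infty}\frac{\NNN(E)}{(S/2\pi)^nZ_0(S)}
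=\int_M d\nu\;\omega_1\cdots\omega_r\sum_{\mathbf k}\frac{(E-E_{\mathbf k})_+^{\lambda-r}}{\Gamma(1+\lambda-r)}
\label{eq:singular}
\end{equation}
at every continuity point of the right-hand side. We will see that $\lambda\ge r$ on the support of $\nu$. The scale of the count is thus $S^{n-\lambda}(\ln S)^\ell$. Eqs.~(\ref{eq:any-rank}) and (\ref{eq:singular}) are proved in Sec.~\ref{sec:partition}.

\section{Exact count}
\label{sec:exact}

To obtain an exact integer, we place $E$ in a spectral gap. Let the family be regular, and let $\Sigma$ be the union of the spectra of $\hat H_\xi$ over $M$. If $s>0$ at some point, the spectrum there is a half-line. Since $E_0$ is continuous and $M$ is connected, $\Sigma$ is then the half-line $[\min E_0,\infty)$ and has no gaps. We therefore assume that $F_{ij}$ is nondegenerate everywhere. In that case $\Sigma$ is a locally finite union of closed intervals.

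Choose an almost complex structure $J$ on $M$ such that $G=F(\cdot,J\cdot)/S$ is a Riemannian metric. Such structures exist and are all homotopic, so the Todd class
\begin{equation}
\Td(M)=1+\tfrac12c_1(TM)+\tfrac1{12}\left[c_1(TM)^2+c_2(TM)\right]+\ldots
\end{equation}
is determined by the gyroscopic tensor. We orient $M$ by $F^{N/2}$.

The space $T_\xi X$ splits into $T_\xi M$ and its $F$-orthogonal complement. The Fock space factorizes accordingly into soft and hard parts, and $\hat H_\xi$ acts on the hard part only. The displacement operators $\hat D(t)$, which shift $\hat x$ by $t\in T_\xi M$, act on the soft part. Let $|0_J\rangle$ be the Gaussian state of the soft part with
\begin{equation}
\langle 0_J|\hat D(t)|0_J\rangle=e^{-G(t,t)/4}.
\label{eq:soft-vacuum}
\end{equation}
For $E\notin\Sigma$, define a finite-dimensional subspace of the Fock space,
\begin{equation}
V_\xi=|0_J\rangle\otimes\operatorname{span}\{|\mathbf k\rangle: E_{\mathbf k}(\xi)<E\}.
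\end{equation}
Two frames at $\xi$ differ by rotations about the local axes, which act on the Fock space as $\exp(i\sum_a\alpha_a\hat c_a^\dagger\hat c_a)$. With these identifications, the spaces $V_\xi$ form a vector bundle $V$ over $M$. It does not depend on $S$.

Our main result is the following. \emph{Let the family of solitons be regular, let $F_{ij}$ be nondegenerate, and let $E\notin\Sigma$. For all sufficiently large $S$, the Hamiltonian has no eigenvalues in a fixed neighborhood of $E$, and}
\begin{equation}
\NNN(E)=\int_M e^{F/2\pi}\,\ch(V)\,\Td(M).
\label{eq:exact}
\end{equation}
Here $\ch(V)=\rank V+c_1(V)+\ldots$ is the Chern character. There is no error term. Conversely, every point of $\Sigma$ is a limit of eigenvalues of $\hat H$. For a regular family, Eq.~(\ref{eq:exact}) therefore labels every fixed energy interval that remains a gap at large $S$. The proof is in Sec.~\ref{sec:wavefunctions}.

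Suppose that only the level $E_0$ lies below $E$. Then $V_\xi$ is spanned by a Gaussian state, which has a nonzero overlap with the Fock vacuum. The vacuum is the same in all frames, so its projection onto $V_\xi$ is a section without zeros and $V$ is trivial. The number of soliton states without magnons is
\begin{equation}
\NNN_0=\int_M e^{F/2\pi}\Td(M)
=\int_M d\kappa+\frac12\int_M\frac{(F/2\pi)^{N/2-1}}{(N/2-1)!}\,c_1(TM)+\ldots
\label{eq:lowest}
\end{equation}
This is a polynomial in $S$ of degree $N/2$, and Eq.~(\ref{eq:GT}) is its leading term.

\section{Examples}

The domain wall below can be solved independently, which lets us check all three counting formulas.

\subsection{Domain wall in a chain}

Take an easy-axis chain with opposite fields at its ends,
\begin{align}
\hat H_0={}&\frac1S\sum_{a=1}^{n-1}\left[\cosh\eta\,(S^2-\hat S_a^z\hat S_{a+1}^z)-\hat S_a^x\hat S_{a+1}^x-\hat S_a^y\hat S_{a+1}^y\right]
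\nonumber\\
&+\sinh\eta\,(\hat S_1^z-\hat S_n^z).
\end{align}
In terms of unit spinors $z_a$ representing $\mmm_a$, its classical energy is
\begin{equation}
u=2\sum_{a=1}^{n-1}\left|e^{\eta/2}z_{a\uparrow}z_{a+1\downarrow}-e^{-\eta/2}z_{a\downarrow}z_{a+1\uparrow}\right|^2.
\end{equation}
Each term fixes a spin in terms of the previous one. The minima are the walls $\cos\theta_a=\tanh\eta(a-Z)$, $\phi_a=\Phi$, together with the two uniform states at $Z=\pm\infty$. They form a regular family, a sphere, with a nondegenerate gyroscopic tensor.

The Hessian is a Hermitian form in $w$, so $\sum_j\omega_j=\frac12\tr K$. The relation $\hat{\mathbf S}_a=(S+1)T(\mmm_a)$ gives $v=-\frac12\nabla^2u$, which equals $-\frac12\tr K$ on $M$. Hence $E_0=0$, and $(0,\min\omega_j)$ is a gap. Each spin covers its sphere once as $\xi$ runs over $M$. Eq.~(\ref{eq:GT}) gives $2Sn$, whereas Eq.~(\ref{eq:lowest}) gives
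\begin{equation}
\NNN_0=2Sn+1.
\end{equation}
This is the known degeneracy: there is one zero-energy state for each value of the total spin projection $S^z$ \cite{ASW}.

The magnon term can be checked at $n=2$, $\eta=0$. The line of $k$-magnon states has Chern number $-2k$. By Eq.~(\ref{eq:exact}), its band has $4S+1-2k$ levels, the size of a multiplet with total spin $2S-k$.

\subsection{Pinned domain wall}

Add the pinning energy $S(\hat S^z/S)^{2j}$, with $j$ a positive integer. It commutes with $\hat H_0$. For $0<E<\min\omega_i$, a direct count of the allowed values of $S^z$ gives
\begin{equation}
\NNN(E)=2S^{1-1/(2j)}E^{1/(2j)}+O(1).
\label{eq:pinned}
\end{equation}
The only collective coordinate is now $\Phi$, and Eq.~(\ref{eq:GT}) gives zero.

For $j=1$ the family is regular, with $N=s=1$, $E_0=0$, and $I=S/2$. Eq.~(\ref{eq:any-rank}) yields $2\sqrt{SE}$, as it should. For $j>1$ the displacement of the wall has no stiffness and the family is not regular. We have $r=n-1$ and $\lambda-r=1/(2j)$. Integration over the magnon modes gives
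\begin{equation}
\left(\frac{S}{2\pi}\right)^nZ_0(S)\,\omega_1\cdots\omega_r
\sim\int dS^z\,e^{-S(S^z/S)^{2j}}
=2\Gamma\left(1+\frac1{2j}\right)S^{1-1/(2j)},
\end{equation}
so Eq.~(\ref{eq:singular}) also reproduces Eq.~(\ref{eq:pinned}).

\subsection{Skyrmion in a closed film}

Suppose that the positions of a skyrmion form a regular family with nondegenerate $F_{ij}$, a closed surface of Euler characteristic $\chi$. Let each spin cover its sphere with degree $Q$ as the skyrmion sweeps the surface. Then $\int_MF/2\pi=2Sn|Q|$, and below any gap
\begin{equation}
\NNN(E)=\left(2Sn|Q|+\frac\chi2\right)\rank V+\int_Mc_1(V).
\end{equation}
For an isolated lowest band, Eq.~(\ref{eq:GT}) is thus exact on a torus. On any other surface it misses by $\chi/2$.

\section{From spins to spin waves}
\label{sec:estimates}

The proofs rest on three properties of $\hat H$, none of which requires regularity. Constants $C$ and $C_p$ are independent of $S$ and of the points involved, and $p$ is an arbitrary positive integer. Since $h\ge-C$, we have $\hat H\ge-C$.

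Set $\rho=(1+Su)^{1/2}$. A smooth nonnegative function on $X$ obeys $|\nabla u|^2\le Cu$. Hence $|\rho(y)-\rho(y')|\le C\delta$, and
\begin{equation}
\rho(y)\le C(1+\delta)\rho(y'),
\qquad
|h(y)-h(y')|\le C(1+\delta)^2\rho(y).
\label{eq:rho}
\end{equation}
We will also use $\int(1+\delta)^{-2n-1}d\mu(y')\le C$.

\subsection{Local limit}

Take a sequence $S\to\infty$ and frames $g_S\to g$ at points $y_S$ with $Su(y_S)$ bounded. The points converge to some $\xi\in M$, and $\sqrt S\,\nabla u(y_S)$ is bounded. By Taylor's theorem, along a subsequence $Su(y_{g_S}(x))$ converges locally uniformly to a quadratic polynomial $\mathcal U(x)\ge0$ with Hessian $K$. We claim that
\begin{equation}
\iota_{g_S}f(\hat H)\,\iota_{g_S}^\dagger\to f\big(\mathcal U(\hat x)+\varepsilon\big)
\quad\text{strongly}
\label{eq:local}
\end{equation}
for every continuous $f$ that vanishes at $+\infty$. Operators are ordered symmetrically. If $y_S\in M$, the limit is $f(\hat H_\xi)$.

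With a suitable phase of the coherent state,
\begin{equation}
\langle\mathbf l|\iota_g|y_g(x)\rangle
=\prod_a\binom{2S}{l_a}^{1/2}\left(\frac{w_a}{\sqrt{2S}}\right)^{l_a}\left(1+\frac{|w_a|^2}{2S}\right)^{-S}.
\label{eq:components}
\end{equation}
These unit vectors converge componentwise, and hence in norm, to the boson coherent state $|x\rangle$, locally uniformly in $x$. Apply $\iota_{g_S}\hat H\iota_{g_S}^\dagger$ to $|\mathbf l\rangle$ and write the integral (\ref{eq:H}) in the coordinates $x$. The measure $d\mu$ is at most $C\,dx$ and tends to $dx/(2\pi)^n$. By Eq.~(\ref{eq:rho}), $|h|\le C(1+|x|)^2$. The last factor in Eq.~(\ref{eq:components}) decreases with $S$, so its value at one large $S$ provides an integrable bound. Dominated convergence gives
\begin{equation}
\iota_{g_S}\hat H\iota_{g_S}^\dagger|\mathbf l\rangle\to
\int\frac{dx}{(2\pi)^n}\,[\mathcal U(x)+v(\xi)]\,|x\rangle\langle x|\mathbf l\rangle
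=[\mathcal U(\hat x)+\varepsilon]\,|\mathbf l\rangle.
\end{equation}
The states $|\mathbf l\rangle$ are analytic vectors of any quadratic Hamiltonian, so they span a core for it. Convergence on a core implies strong convergence of bounded continuous functions of the operators \cite[Theorems VIII.20 and VIII.25]{RS}. The operators share a lower bound, and $\iota_{g_S}\iota_{g_S}^\dagger\to1$ strongly. This proves Eq.~(\ref{eq:local}).

\subsection{Confinement}

Let $P_E$ be the projector onto eigenvalues not exceeding $E$, and let $\psi(y)=\|P_E|y\rangle\|$. Then
\begin{equation}
\psi(y)\le C_p(1+|E|)^p\rho(y)^{-p}.
\label{eq:confinement}
\end{equation}
To see this, apply $P_E$ to the identity
\begin{equation}
h(y)|y\rangle=\hat H|y\rangle+\int[h(y)-h(y')]\,|y'\rangle\langle y'|y\rangle\,d\mu(y').
\end{equation}
Eqs.~(\ref{eq:coherent}) and (\ref{eq:rho}) give
\begin{equation}
\rho(y)^2\psi(y)\le C(1+|E|)\psi(y)+C\rho(y)\int(1+\delta)^2e^{-\delta^2/4}\psi(y')\,d\mu(y').
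\end{equation}
If $\psi\le B\rho^{-p}$ everywhere, Eq.~(\ref{eq:rho}) bounds the right-hand side by $C_p(1+|E|)B\rho(y)^{1-p}$. Induction starting from $\psi\le1$ yields Eq.~(\ref{eq:confinement}).

\subsection{Locality}

For a smooth $f$ with compact support,
\begin{equation}
|\langle y|f(\hat H)|y'\rangle|\le C_p[\rho(y)+\delta]^{-p}.
\label{eq:locality}
\end{equation}
The decay in $\rho$ follows from Eq.~(\ref{eq:confinement}), so it remains to prove the decay in $\delta$.

Let $\hat b=\hat S_a^\alpha/\sqrt S$, and write $\mathcal D=[\hat b,\cdot\,]$. If $\partial$ is the derivative along the corresponding rotation, covariance gives $\mathcal D^j\hat H=(\pm i)^jS^{-j/2}T(\partial^jh)$. For $j\ge2$ this operator is bounded uniformly in $S$. For $j=1$ we use the inequality $T(\varphi)^2\le T(\varphi^2)$ for real $\varphi$, which holds because $T(\varphi)$ is a compression of a multiplication operator. With a constant $c$ such that $\hat H+c\ge1$,
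\begin{equation}
(\mathcal D\hat H)^\dagger(\mathcal D\hat H)\le T\big((\partial h)^2/S\big)\le C(\hat H+c).
\end{equation}
Set $R=(\hat H+c)^{-1}$. All the operators $(\mathcal D^j\hat H)R$ with $j\ge1$ are then uniformly bounded. Since $\mathcal DR=-R(\mathcal D\hat H)R$, so are all $\mathcal D^jR$. Duhamel's formula gives $\|\mathcal D^je^{itR}\|\le C_j(1+|t|)^j$. Now $f(\hat H)$ is a fixed smooth function of $R$ with compact support, and its Fourier representation yields $\|\mathcal D^jf(\hat H)\|\le C_j$.

Let $b_y=\langle y|\hat b|y\rangle=\sqrt S\,m_a^\alpha$. In a coherent state, $\hat S_a^\alpha$ is distributed as a sum of $2S$ independent variables $\pm\frac12$. Hence $\|(\hat b-b_y)^j|y\rangle\|\le C_j$. For any operator $O$,
\begin{equation}
(b_y-b_{y'})O=\mathcal DO-(\hat b-b_y)O+O(\hat b-b_{y'}),
\end{equation}
and the three operations on the right commute. Applying this identity $p$ times to $f(\hat H)$ shows that $|b_y-b_{y'}|^p|\langle y|f(\hat H)|y'\rangle|\le C_p$. For some choice of $a$ and $\alpha$ we have $|b_y-b_{y'}|\ge\delta/C$, which completes the proof.

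\section{Partition function}
\label{sec:partition}

We now prove the results of Sec.~\ref{sec:any-rank}. The main step is to show that, under condition (\ref{eq:classical}) and for fixed $\beta>0$,
\begin{equation}
\tr e^{-\beta\hat H}\sim\left(\frac S{2\pi}\right)^n\int_XA\,e^{-\beta Su}dy,
\qquad
A=e^{-\beta\varepsilon}\prod_{j=1}^r\frac{\beta\omega_j/2}{\sinh(\beta\omega_j/2)}.
\label{eq:PG}
\end{equation}
Away from $M$, we define $\varepsilon$ and $\omega_j$ by taking for $K$ the positive part of the Hessian of $u$. The function $A(y)$ is then positive and continuous on $X$, even where $r$ jumps.

\subsection{A Gaussian identity}

For any quadratic polynomial $\mathcal U\ge0$ with Hessian $K$,
\begin{equation}
\langle0|e^{-\beta[\mathcal U(\hat x)+\varepsilon]}|0\rangle=A\int\gamma_K(x)\,e^{-\beta\mathcal U(x)}dx.
\label{eq:gaussian}
\end{equation}
Here $\gamma_K$ is the centered normal density with covariance matrix $\frac12+\Delta$, where
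\begin{equation}
\Delta=\varphi\big(-(\Omega K)^2\big)\,\Omega K\Omega^{T},
\qquad
\varphi(\omega^2)=\frac1\omega\left(\frac12\coth\frac{\beta\omega}2-\frac1{\beta\omega}\right).
\end{equation}

First let $K$ be positive definite. The Wigner function of $e^{-\beta\mathcal U(\hat x)}$ and the classical weight $e^{-\beta\mathcal U}$ are Gaussians with the same center. In normal coordinates their variances are $\frac12\coth(\beta\omega_j/2)$ and $1/(\beta\omega_j)$. The difference of their covariances is therefore $\Delta\ge0$. The ratio of their total weights is the product in Eq.~(\ref{eq:PG}). Passing from the Wigner function to the expectation value in a coherent state adds $\frac12$ to the covariance. This proves Eq.~(\ref{eq:gaussian}) for $K>0$.

The function $\varphi$ is analytic near $[0,\infty)$, so $\Delta$ is continuous and nonnegative for all $K\ge0$. For a degenerate $K$, add $\epsilon|x|^2$ to $\mathcal U$ and let $\epsilon\to0$. The operators on the left converge on a common core, and the integral on the right converges by dominated convergence.

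\subsection{Integration over configurations}

The trace in Eq.~(\ref{eq:PG}) is $\int\langle y|e^{-\beta\hat H}|y\rangle\,d\mu$. We compare the integrand with
\begin{equation}
B_S(y)=A(y)\int\gamma_{K(y)}(x)\,e^{-\beta Su(y_g(x))}dx,
\end{equation}
which does not depend on the frame $g$ at $y$. For each $\Lambda$, their difference tends to zero uniformly on the set $Su\le\Lambda$. Otherwise we could extract a sequence contradicting Eqs.~(\ref{eq:local}) and (\ref{eq:gaussian}).

Both functions are also bounded by $C_p\rho^{-p}$. For the first, use Eq.~(\ref{eq:confinement}) and $e^{-\beta\hat H}=\beta\int_{-C}^\infty e^{-\beta E}P_E\,dE$. For the second, use Eq.~(\ref{eq:rho}) and $\delta\le|x|$. By condition (\ref{eq:classical}), for $\Lambda\ge1$,
\begin{equation}
\operatorname{vol}\{Su\le\Lambda\}\le e\,Z_0(S/\Lambda)\le C\Lambda^\lambda Z_0(S).
\end{equation}
A sum over dyadic shells then bounds the contribution of the region $Su>\Lambda$ by $C_p\Lambda^{\lambda-p/2}Z_0(S)$ for $p>2\lambda$. Taking $S$ and then $\Lambda$ to infinity, we obtain
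\begin{equation}
\int_X\big|\langle y|e^{-\beta\hat H}|y\rangle-B_S(y)\big|\,dy=o(Z_0(S)).
\end{equation}

In $\int B_S\,dy$, exchange the roles of $y$ and $y'=y_g(x)$, writing $y=y'_{g'}(x')$. The Jacobian of the coordinates (\ref{eq:x}) depends only on the angles between corresponding spins, so $dy\,dx=dy'\,dx'$. In frames related by parallel transport, $x=-x'$. Hence
\begin{equation}
\int_XB_S\,dy=\int_Xdy'\,e^{-\beta Su(y')}\int dx'\,A(y)\,\gamma_{K(y)}(-x').
\end{equation}
The covariances lie between $\frac12$ and a constant, and $d(y,y')\le|x'|/\sqrt S$. The inner integral therefore tends to $A(y')$ uniformly. Since $Z_0(\beta S)\sim\beta^{-\lambda}Z_0(S)$, Eq.~(\ref{eq:PG}) follows.

\subsection{Density of states}

Combining Eqs.~(\ref{eq:classical}) and (\ref{eq:PG}) and expanding the hyperbolic sines gives
\begin{equation}
\frac{\tr e^{-\beta\hat H}}{(S/2\pi)^nZ_0(S)}\to\int_Md\nu\;\omega_1\cdots\omega_r\,\beta^{r-\lambda}\sum_{\mathbf k}e^{-\beta E_{\mathbf k}}.
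\label{eq:laplace}
\end{equation}
At any $\xi\in M$ the rank of $K$ is at least $2r$. By the Morse lemma with parameters, a small neighborhood of $\xi$ contributes at most $Ct^{-r}$ to $Z_0(t)$. If $\xi$ is in the support of $\nu$, this contribution is at least a fixed fraction of $Z_0(t)$. Thus $\lambda\ge r$ there.

The right-hand side of Eq.~(\ref{eq:laplace}) is therefore the Laplace--Stieltjes transform of the right-hand side of Eq.~(\ref{eq:singular}). For positive measures on a common half-line, convergence of the transforms for all $\beta>0$ implies convergence of the distribution functions at continuity points \cite[Section XIII.1]{Feller}. This proves Eq.~(\ref{eq:singular}).

For a regular family, $2n-N=2r+s$. Laplace's method gives $\ell=0$ and $\lambda=n-N/2$, so $\lambda-r=s/2$. It also shows that $(S/2\pi)^nZ_0(S)\,d\nu$ is asymptotic to the density obtained by integrating $e^{-x\cdot Kx/2}dx/(2\pi)^n$ over the directions transverse to $M$. We do this integral in the coordinates of Eq.~(\ref{eq:normal-form}), which have the same volume element. The result is $(2\pi)^{-N/2}/(\omega_1\cdots\omega_r)$ times the coordinate volume on $\ker K$. In these coordinates $\det F'=\det I=1$, and we arrive at Eq.~(\ref{eq:any-rank}).

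\section{Wavefunctions of a soliton}
\label{sec:wavefunctions}

To prove Eq.~(\ref{eq:exact}), we match the low-energy states of the magnet with the lowest Landau level of a particle on $M$ in the magnetic field $F$.

We will repeatedly use one consequence of the Schur test. If an integral kernel on $(X,d\mu)$ or $(M,d\kappa)$ is bounded by $C_p(1+\delta)^{-p}$ for all $p$ and tends to zero uniformly, then its row and column integrals tend to zero uniformly. So does the norm of the operator.

\subsection{Spectral gaps}

For a regular family, $u$ is comparable to the squared distance from $M$. Consider pairs $y_S,y_S'$ with $\rho(y_S)+\delta(y_S,y_S')$ bounded. Both points lie within $O(S^{-1/2})$ of a point $\xi_S\in M$. Along a subsequence, frames $g_S$ at $\xi_S$ converge, and so do the coordinates of the two points in these frames. By Eq.~(\ref{eq:local}),
\begin{equation}
\langle y_S|f(\hat H)|y'_S\rangle\to\langle x|f(\hat H_\xi)|x'\rangle.
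\label{eq:kernel-limit}
\end{equation}
In view of Eq.~(\ref{eq:locality}), uniform convergence of the kernel can be tested on such sequences alone.

Let $f$ be smooth, with compact support disjoint from $\Sigma$. The limit (\ref{eq:kernel-limit}) vanishes, so $\|f(\hat H)\|\to0$. Taking $f=1$ near $E$ shows that $E$ lies in a gap for large $S$. Conversely, if $f\ne0$ at a point of $\Sigma$, then $f(\hat H_\xi)\ne0$ for some $\xi$. By Eq.~(\ref{eq:local}), $\hat H$ has an eigenvalue in the support of $f$ for large $S$.

Because of the gap, $P_E=f(\hat H)$ for a fixed smooth $f$ with compact support. Eqs.~(\ref{eq:locality}) and (\ref{eq:kernel-limit}) thus apply to $P_E$.

\subsection{The lowest Landau level}

We first check that $V$ is a smooth bundle. On the hard modes, the polar part of $\Omega K$ defines a complex structure that depends smoothly on $\xi$. Together with $J$, it gives local smooth families of Bogoliubov transformations after which $\hat H_\xi$ conserves the number of bosons. The frequencies are bounded below, so $V_\xi$ is an isolated spectral subspace of a smooth finite matrix. This also shows that every moment of $\sum_a\hat c_a^\dagger\hat c_a$ is bounded uniformly on unit vectors of $V$. We fix a unitary connection on $V$.

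Let $L$ be the line bundle with fibers $\mathbb C|\xi\rangle$ and the Berry connection. It is the $2S$th power of the bundle for spin $\frac12$, and its Chern form is $F/2\pi$. We use two published results about the magnetic Laplacian $\nabla^\dagger\nabla$ on sections of $L\otimes V$, with the metric $G$. They hold on any compact symplectic manifold with such a line bundle.

First, for large $S$ the lowest eigenvalues form a cluster of bounded width, separated from the rest by a gap of order $S$. The projector $\Pi$ onto this cluster has \cite{GU}, \cite[Corollary 1.2]{MM}
\begin{equation}
\rank\Pi=\int_Me^{F/2\pi}\ch(V)\Td(M).
\label{eq:RR}
\end{equation}
Second, its kernel with respect to $d\kappa$ is \cite[Theorem 1]{Kordyukov}, \cite[Section 2]{ILMM}
\begin{equation}
\Pi(\xi,\xi')=e^{-Sd_G(\xi,\xi')^2/4}\,\tau(\xi,\xi')+O\big(S^{-1/2}(1+\delta)^{-p}\big).
\label{eq:bergman}
\end{equation}
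Here $d_G$ is the distance in the metric $G$, which is comparable to $d$, and $\tau$ is parallel transport along the short geodesic. The first term is omitted outside a fixed neighborhood of the diagonal. In the conventions of these references, the tensor power is $2S$, the symplectic form is $F/(4\pi S)$, and the metric is $G/(4\pi)$.

\subsection{From the Landau level to the magnet}

For $\varphi\in V_\xi$, set $\Psi_\xi(|\xi\rangle\otimes\varphi)=\iota_g^\dagger\varphi$, where the phase of $|\xi\rangle=\iota_g^\dagger|0\rangle$ is fixed by the same frame. A change of frame multiplies both sides by the same phase. Thus $\Psi_\xi$ is a well-defined map from the fiber of $L\otimes V$ to the spin Hilbert space. A square-integrable section $\psi$ gives the spin state
\begin{equation}
W\psi=\int_M\Psi_\xi\,\psi(\xi)\,d\kappa(\xi).
\label{eq:W}
\end{equation}
We will show that
\begin{equation}
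\|W^\dagger W-\Pi\|\to0,
\qquad
\|WW^\dagger-P_E\|\to0.
\label{eq:two-limits}
\end{equation}

\emph{Decay of the kernels.} Let $g$ be a frame at $\xi$. The number of bosons in $\iota_g|y\rangle$ is a sum of independent Bernoulli variables with mean $2S\sum_a\sin^2(d_a/2)\ge2\delta(y,\xi)^2/\pi^2$. The probability of finding less than half the mean is exponentially small in the mean. Unit vectors of $V$ have bounded moments of the boson number. Splitting the overlap at half the mean therefore gives
\begin{equation}
\|\Psi_\xi^\dagger|y\rangle\|\le C_p[1+\delta(y,\xi)]^{-p}.
\label{eq:Psi-decay}
\end{equation}
The kernel of $W^\dagger W$ is $\Psi_\xi^\dagger\Psi_{\xi'}$. Inserting the resolution of the identity (\ref{eq:coherent}) bounds it by $C_p(1+\delta)^{-p}$. The kernel of $WW^\dagger$ is
\begin{equation}
\langle y|WW^\dagger|y'\rangle=\int_M\langle y|\Psi_\xi\Psi_\xi^\dagger|y'\rangle\,d\kappa(\xi).
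\label{eq:WW}
\end{equation}
It obeys the bound (\ref{eq:locality}). This follows from Eq.~(\ref{eq:Psi-decay}), the triangle inequality, and the estimates $\rho(y)\le C[1+\delta(y,\xi)]$ and $\int_M[1+\delta(y,\xi)]^{-N-1}d\kappa\le C$.

\emph{Neighboring solitons.} Let $g_S\to g$ be frames at $\xi_S\in M$. Let $\xi'_S$ be the endpoint of the $G$-geodesic from $\xi_S$ with initial vector $t_S/\sqrt S$, where $t_S\to t\in T_\xi M$. Obtain a frame $g'_S$ at $\xi'_S$ by rotating each spin along a great circle. In the frame $g_S$, the generator of this rotation is
\begin{equation}
\sum_a\frac{w_a\hat S_a^--\bar w_a\hat S_a^+}{\sqrt{2S}},
\qquad
w_a\to\frac{t_a^1+it_a^2}{\sqrt2}.
\label{eq:generator}
\end{equation}
On the states $|\mathbf l\rangle$ it converges to the generator of $\hat D(t)$. As in Sec.~\ref{sec:estimates}, we conclude that
\begin{equation}
\iota_{g_S}\iota_{g'_S}^\dagger\to\hat D(t)\quad\text{strongly}.
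\label{eq:displacement}
\end{equation}
Choose orthonormal bases $e_\alpha$ of $V$ that depend continuously on the frame near $g$.

\emph{The first limit.} In these frames and bases, Eqs.~(\ref{eq:soft-vacuum}) and (\ref{eq:displacement}) give
\begin{equation}
\big(\Psi_{\xi_S}^\dagger\Psi_{\xi'_S}\big)_{\alpha\beta}\to\langle e_\alpha|\hat D(t)|e_\beta\rangle=e^{-G(t,t)/4}\,\delta_{\alpha\beta}.
\end{equation}
The kernel (\ref{eq:bergman}) has the same limit, provided the matrix of $\tau$ tends to the identity. For $V$ this holds because the connection is fixed and the path shrinks. For $L$, the rotation (\ref{eq:generator}) is itself parallel transport, since its generator has zero expectation value. Its path and the $G$-geodesic have common endpoints, length $O(S^{-1/2})$, and bounded curvature. They bound an area $O(S^{-3/2})$, so their Berry phases differ by $O(S^{-1/2})$.

The two kernels thus have equal limits along a subsequence of any sequence with bounded $\delta$. Given their decay, their difference tends to zero uniformly. The Schur test yields the first limit in Eq.~(\ref{eq:two-limits}).

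\emph{The second limit.} Take a sequence as in Eq.~(\ref{eq:kernel-limit}), and use $t$ as the integration variable in Eq.~(\ref{eq:WW}). Eq.~(\ref{eq:Psi-decay}) supplies an integrable bound and makes the region outside the coordinate ball negligible. By Eq.~(\ref{eq:displacement}),
\begin{equation}
\langle y_S|WW^\dagger|y_S'\rangle\to\int_{T_\xi M}\frac{d^Nt}{(2\pi)^{N/2}}\sum_\alpha\langle x|\hat D(t)|e_\alpha\rangle\langle e_\alpha|\hat D(t)^\dagger|x'\rangle,
\end{equation}
where $d^Nt$ is the volume element in canonical coordinates. With this measure, the coherent states $\hat D(t)|0_J\rangle$ resolve the identity on the soft part of the Fock space. The integral is therefore the matrix element of the projector onto the spectrum of $\hat H_\xi$ below $E$. This is also the limit (\ref{eq:kernel-limit}) for $P_E$. The Schur test yields the second limit in Eq.~(\ref{eq:two-limits}).

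\emph{The count.} The operators $W^\dagger W$ and $WW^\dagger$ have the same nonzero eigenvalues, with multiplicity. Once both norms in Eq.~(\ref{eq:two-limits}) are below $\frac12$, the number of eigenvalues above $\frac12$ is $\rank\Pi$ for the first operator and $\rank P_E$ for the second. Hence $\NNN(E)=\rank\Pi$, and Eq.~(\ref{eq:RR}) proves Eq.~(\ref{eq:exact}).

\section{Historical roots}
\label{sec:history}

The use of index formulas to count levels goes back to the Toeplitz quantization of Boutet de Monvel and Guillemin \cite{BG}. Faure and Zhilinskii \cite{FZ} applied them to molecular bands, in models with a prescribed slow phase space and finitely many fast states. For a charged particle on a compact manifold, Demailly \cite{Demailly} found the asymptotic density of states in a magnetic field of any rank. Charles \cite{Charles} proved that in a nondegenerate field the clusters of levels are counted by Riemann--Roch numbers.

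These two theorems on magnetic Laplacians were the models for Eqs.~(\ref{eq:any-rank}) and (\ref{eq:exact}). In them, the wavefunctions live on $M$ from the outset and the Hamiltonian is quadratic in the momenta. In a magnet, $M$ arises as the set of minima of an arbitrary energy in a larger phase space, and the reduction to a particle on $M$ has to be proved. That is the content of Eq.~(\ref{eq:two-limits}). The map (\ref{eq:W}) is the generator-coordinate construction of Hill and Wheeler \cite{HW}.

For spin systems, Khatua et al. \cite{Khatua} argued that the low-energy spectrum of a cluster is that of a particle on its space of classical ground states. The closest rigorous work we know is by Deleporte \cite{Deleporte}. He determined the ground-state energy under general conditions. He also bounded the number of low-lying states above and below, up to constant factors, in two geometries: near a nondegenerate minimum of $E_0$ on a smooth family with $F_{ij}=0$, and near a simple crossing of two families. His bounds extend to energy windows that shrink with $S$, which we do not treat. At fixed energy, Eq.~(\ref{eq:singular}) gives the asymptotic count, including its constant, for every analytic $u$. Related spectral asymptotics near a critical energy in flat space were obtained by Brummelhuis et al. \cite{BPU} and Zielinski \cite{Zielinski}.

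The factor $A$ in Eq.~(\ref{eq:PG}) is a local version of the correction that Pitzer and Gwinn \cite{PG} introduced as an approximation for molecules. The smearing by $\Delta$ is familiar from the effective potentials of Giachetti and Tognetti \cite{Giachetti} and Feynman and Kleinert \cite{FK}. Sec.~\ref{sec:partition} shows that the Pitzer--Gwinn form is asymptotically exact for long spins, even with a singular set of minima.

\section{Discussion}

We have derived the count of soliton states from the spin Hamiltonian. For a regular family with an isolated lowest band, the gyroscopic tensor determines the exact number of states in that band, through both its volume and its Todd class. Excited bands also involve the topology of the magnon bundle. Where the tensor degenerates, the D\"oring mass takes over in the null directions and the gaps close. For a singular family, the classical exponent $\lambda$ replaces the number of collective coordinates. To our knowledge, Eqs.~(\ref{eq:any-rank}), (\ref{eq:singular}), and (\ref{eq:exact}) have not been established before for general spin Hamiltonians.

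All the results concern a fixed number of spins. The proof of Eq.~(\ref{eq:exact}) uses compactness and gives no explicit value of $S$ beyond which the formula holds. For the domain wall, the count $2Sn+1$ is correct down to $S=\frac12$ \cite{ASW}. It remains open whether, in general, a large size of the soliton can take the place of a large spin.

\end{document}
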